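# Hybrid quantum key distribution with coherent states attains the secret-key capacity at high loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gaussian-modulated coherent states attain the secret-key capacity of a pure-loss channel in the limit of high loss. Homodyne, heterodyne and weak-field photon-number-resolving (PNR) receivers reach at most half of this capacity. Our receiver counts the total number of photons in a block of pulses and compresses them coherently with a random map, which it then announces. The key is obtained by direct reconciliation. We derive a closed-form key generation rate (KGR) against collective attacks and show that its ratio to the capacity tends to one as the transmissivity vanishes, at any fixed signal energy and also without an energy constraint. Combined with heterodyne detection, the scheme strictly exceeds the reverse-reconciliation heterodyne rate at every transmissivity.

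## I. Introduction

Continuous-variable quantum key distribution (QKD) is attractive because the sender needs only a laser and a modulator. With homodyne [1] or heterodyne [2] detection and reverse reconciliation, coherent states give a positive key rate at any transmissivity $\eta$ of a pure-loss channel. For small $\eta$ and large modulation, both receivers give $\eta/2$ nats per pulse against collective attacks [3]. The secret-key capacity, $-\ln(1-\eta)\simeq\eta$, is twice as large [4]. The capacity at finite energy has recently been determined too [5,6]. The known ways of attaining these capacities use nonclassical light [4,7].

It is natural to ask whether a better receiver can make up for a classical source. Cattaneo, Paris and Olivares [8] replaced the homodyne detector by two PNR detectors and a weak local oscillator. They found numerically that the KGR increases, although under collective attacks the advantage fades as the loss grows. Later work studied optimized state-discrimination receivers [9] and noiseless amplifiers [10]. To our knowledge, no point-to-point coherent-state protocol has been proved to exceed the slope $1/2$ at high loss.

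Here we keep the source and the channel model of Ref. [8], and we close the whole factor of two. Bob performs a form of privacy amplification on the light itself, before he reads it. We call the protocol quantum-hashing QKD (QH-QKD).

Several ingredients have precedents. The closest is the merging of many weak pulses into one private qubit in blind quantum computation [11]. A random choice by the receiver also limits the eavesdropper in round-robin QKD [12]. Random projections are the standard tool for decoupling [13], and block photon counting has been used to distil entanglement over lossy channels [14]. Our contribution is a compression map, with a bound on its leakage, that loses nothing at leading order.

Section II collects the rates of the existing receivers. Section III describes QH-QKD, bounds the eavesdropper's information, and evaluates the KGR, first at high loss and then at arbitrary loss. Section IV discusses the scope of the result.

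## II. Homodyne, heterodyne and PNR-QKD with coherent states

Alice draws $\alpha=x+iy$ from a circular Gaussian distribution with $\mathbb E|\alpha|^2=N$, and sends $|\alpha\rangle$. In the notation of Ref. [8], $N=2\Sigma^2$. Bob receives $|\sqrt\eta\,\alpha\rangle$, where $0<\eta<1$. Eve receives $|\sqrt{1-\eta}\,\alpha\rangle$ and every public message, and she may store all her pulses and measure them jointly. This is the collective attack of Ref. [8], and it is also the model in which the capacity is defined. All rates are asymptotic, in nats per pulse, with ideal reconciliation.

Let $g(z)=(1+z)\ln(1+z)-z\ln z$ and $\theta=g'(N)=\ln(1+1/N)$. For arbitrary input states of mean photon number at most $N$, and unlimited two-way public discussion, the capacity is [5,6]

$$C(\eta,N)=g(N)-g\big((1-\eta)N\big)=\eta N\theta+O(\eta^2).\tag{1}$$

Without the energy constraint it is $C(\eta,\infty)=-\ln(1-\eta)$ [4].

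If Bob uses homodyne detection, an Eve who does the same already limits the KGR to [8]

$$\Delta I_{\rm hom}\le\frac12\ln\frac{1+2N}{1+2(1-\eta)N}=\frac{\eta N}{1+2N}+O(\eta^2).\tag{2}$$

If he uses heterodyne detection and reverse reconciliation, the KGR is [3]

$$\Delta I_{\rm het}(N_B,N_E)=\ln(1+N_B)-g(N_E)+g\Big(\frac{N_E}{1+N_B}\Big),\tag{3}$$

where $N_B=\eta N$ and $N_E=(1-\eta)N$. At fixed $N$ this equals $\eta N(1-N\theta)+O(\eta^2)$. For $N\to\infty$ it tends to

$$-\frac{\ln(1-\eta)}{\eta}-1=\frac\eta2+\frac{\eta^2}3+\cdots.\tag{4}$$

The PNR receiver of Ref. [8] obeys the same first-order bound as Eq. (2). With a fixed local-oscillator amplitude $\beta>0$, its output $\mathbf L$ consists of two Poisson counts with means

$$\mu_\pm=\tfrac12(\eta|\alpha|^2+\beta^2)\pm\sqrt\eta\,\beta x .$$

Let Eve homodyne the quadrature $x$, with outcome $Z$. Put $\hat x=\mathbb E[x|Z]$ and $\hat\mu_\pm=\frac12\beta^2e^{\pm2\sqrt\eta\,\hat x/\beta}$. The KGR is at most $I(\alpha;\mathbf L|Z)$ [15]. Comparing the counts with Poisson variables of means $\hat\mu_\pm$ gives

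$$\Delta I_{\rm PNR}\le\sum_\pm\mathbb E\Big[\mu_\pm\ln\frac{\mu_\pm}{\hat\mu_\pm}-\mu_\pm+\hat\mu_\pm\Big]=2\eta\,\mathbb E(x-\hat x)^2+o(\eta)=\frac{\eta N}{1+2N}+o(\eta).\tag{5}$$

The expansion holds by dominated convergence, since each bracket is at most $(\mu_\pm-\hat\mu_\pm)^2/\hat\mu_\pm$.

Since $\theta>2/(1+2N)$, all three receivers satisfy

$$\limsup_{\eta\to0}\frac{\Delta I}{C(\eta,N)}<\frac12\qquad(0<N<\infty).\tag{6}$$

## III. QH-QKD with coherent states

The protocol acts on blocks of $n$ pulses and has two integer parameters, $k\ge1$ and $2\le d\le n-1$. Write the amplitudes of a block as $\boldsymbol\alpha=\|\boldsymbol\alpha\|u$. The unit vector $u\in\mathbb C^n$ is uniformly distributed and independent of $\|\boldsymbol\alpha\|$.

Let $\mathcal H_l=\mathrm{Sym}^l(\mathbb C^n)$ be the space of $l$ photons in the $n$ modes. Its dimension is $D_l=\binom{l+n-1}{l}$, and we write $\pi_l$ for its maximally mixed state. We denote by $\gamma$ the law of a vector or matrix whose entries are independent circular complex Gaussians of variance one.

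1. Bob measures the total photon number $b$ of the block, without resolving the individual modes. He is left with $u^{\otimes b}$.
2. He sets $r=\lfloor b/k\rfloor$ and discards $b-rk$ photons. His state is now $\psi^{\otimes r}$, where $\psi=u^{\otimes k}\in\mathcal H_k$.
3. He applies the quantum instrument whose outcome is a matrix $G:\mathcal H_k\to\mathbb C^d$, with base measure $\gamma(dG)$ and Kraus operators
$$K_G=\frac{G^{\otimes r}}{\sqrt{d(d+1)\cdots(d+r-1)}}.\tag{7}$$
He announces $b$ and $G$.
4. Alice computes the ray $v$ spanned by $G\psi$. Bob holds a system $B'$ in the state $v^{\otimes r}$, that is, $r$ photons in $d$ modes. They distil a key from $v$ by direct reconciliation over many blocks.

The instrument is normalized. Indeed, $\int K_G^\dagger K_G\,\gamma(dG)$ commutes with the action of the unitary group of $\mathcal H_k$ on $\mathrm{Sym}^r(\mathcal H_k)\supset\mathcal H_{rk}$, so it is a scalar by Schur's lemma. The scalar is one because $\mathbb E_\gamma\|G\psi\|^{2r}=d(d+1)\cdots(d+r-1)$.

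Given $u$ and $b$, the vector $w=G\psi$ has density proportional to $\|w\|^{2r}e^{-\|w\|^2}$. Hence $v$ is uniform and independent of $\boldsymbol\alpha$ and $b$. Bob's states $v^{\otimes r}$ are pure and their average is maximally mixed, so his Holevo information is

$$\chi(v;B')=\ln\binom{d+r-1}{r}.\tag{8}$$

We use the Devetak–Winter theorem [16]. It states that, from many copies of a state in which one party holds a classical variable, one-way communication yields key at a rate equal to the other party's Holevo information on that variable minus Eve's. Thus the KGR per block is at least the average of $\chi(v;B')-\chi(v;GE)$ over $b$.

The theorem is needed only for finite systems. Alice can quantize $v$, which does not increase Eve's information and changes Eq. (8) arbitrarily little. Bob can announce $G$ with a finite precision at which Alice finds the right quantized value with probability close to one. By Fano's inequality, this costs arbitrarily little. Blocks with very large $b$ can be discarded. When Eve's photon number is very large, we may hand her the quantized value in place of her light.

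Our main result is the following rate. *For all $N>0$, all integers $k\ge1$ and all $0<\xi<1$, QH-QKD with $d=\lfloor\xi n\rfloor$ and $n\to\infty$ achieves*

$$\boxed{\;\Delta I_{\rm QH}\ge\xi\,\big[g(\nu)-c(q,\nu)\big]\;}\tag{9}$$

*against collective attacks, where*

$$\nu=\frac{\eta N}{\xi k},\qquad q=\Big(\frac{N+\xi k}{N+\xi k+1-\xi}\Big)^{k},\qquad c(q,\nu)=\ln\frac1{1-q}+(1+\nu)\frac{q\ln(1/q)}{1-q}.\tag{10}$$

The rate then holds against individual attacks as well.

The formula has a simple reading. Bob keeps $\xi$ modes per pulse, with $\nu$ photons in each. The quantity $c(q,0)$ is the entropy of a thermal mode with Boltzmann factor $q$, so Eve is charged roughly one such mode for each of Bob's. For small $\xi k$ we have $q\simeq e^{-k\theta}$. The compression therefore suppresses Eve's share exponentially in $k$, while it divides Bob's photon number only by $k$.

### A. Collective attacks

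The global phase of $\boldsymbol\alpha$ is uniform and affects none of $b$, $G$ and $v$. Eve's state is therefore block diagonal in her total photon number $m$, which we treat as a classical variable in her hands. The pair $(b,m)$ depends on $\boldsymbol\alpha$ only through its norm. Given $(b,m)$, the vector $u$ is thus still uniform, and Eve holds $u^{\otimes m}$.

Fix $(b,m)$ and define

$$j=d+r-1,\qquad M=m+jk,\qquad q_n=\Big(\frac{m+b+dk}{m+b+dk+n-d}\Big)^k .$$

Note that $M+k\le m+b+dk$. Let

$$\mathcal D=\mathbb E_v\,D\big(\rho_{GE|v}\,\big\|\,\gamma\otimes\pi_m\big),$$

where $D(\cdot\|\cdot)$ is the relative entropy. A mutual information is the smallest relative entropy to a product state, so

$$\chi(v;GE)\le\mathcal D,\qquad\chi(vG;E)\le\mathcal D.\tag{11}$$

We will prove that

$$\mathcal D\le(d-1)\ln\frac1{1-q_n}+j\,\frac{q_n\ln(1/q_n)}{1-q_n}+q_n\Big[\frac12\ln^2\frac{j}{q_n}+\frac{\pi^2}3\Big].\tag{12}$$

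*The law of $G$.* Write $G=w\psi^\dagger+G_\perp$ with $G_\perp\psi=0$. Under $\gamma$ the two parts are independent, and the instrument reweights only $w$. Multiply $G$ on the left by a unitary that sends $v$ to the first coordinate axis. This changes neither $\gamma$ nor $\mathcal D$.

Regard each row of the rotated matrix as a polynomial of degree $k$,

$$f(z)=\sum_af_ae_a(z),$$

where the $e_a(z)$ are the components of $z^{\otimes k}$ in an orthonormal basis. On the unit sphere, $\sum_a|e_a|^2=1$. Given $u$ and $v$, the rows are independent and have the following laws.

- The first row $f$ has law $\gamma(df)\,|f(u)|^{2j}/j!$. This is because $|f(u)|^2=\|w\|^2$ is Gamma distributed with shape $j+1$, and the phase of $f(u)$ is uniform.
- Each of the other rows $\mathbf h=(h_2,\dots,h_d)$ has law $\gamma$ conditioned on $h_i(u)=0$.

The chain rule gives $\mathcal D=\mathcal D_0+\mathcal D_1$, where

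$$\mathcal D_0=D(\rho_{\mathbf hfE}\,\|\,\gamma\otimes\rho_{fE}),\qquad\mathcal D_1=D(\rho_{fE}\,\|\,\gamma\otimes\pi_m).$$

*The vanishing rows.* Consider a system $E'$ in the state $u^{\otimes M}=u^{\otimes m}\otimes\psi^{\otimes j}$. Measure the second factor with the instrument (7), taken with one row and $j$ copies. This produces $f$ with the law above and leaves $u^{\otimes m}$. The operation maps $\rho_{\mathbf hE'}$ to $\rho_{\mathbf hfE}$, and it maps $\pi_M$ to $\rho_{fE}$. By data processing,

$$\mathcal D_0\le D(\rho_{\mathbf hE'}\,\|\,\gamma\otimes\pi_M).\tag{13}$$

Relax the condition $h_i(u)=0$ by letting $h_i(u)$ have variance $\epsilon$. The density of $\mathbf h$ with respect to $\gamma$ is then

$$F_\epsilon(\mathbf h,u)=\prod_{i=2}^d\epsilon^{-1}e^{-(1/\epsilon-1)|h_i(u)|^2}.$$

For unit vectors $u,u'$, put $t=|\langle u,u'\rangle|^2$. Under $\gamma$, the correlation of $h_i(u)$ and $h_i(u')$ has squared modulus $t^k$. A two-dimensional complex Gaussian integral gives

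$$\mathbb E_\gamma F_\epsilon(\mathbf h,u)F_\epsilon(\mathbf h,u')=\big[1-(1-\epsilon)^2t^k\big]^{-(d-1)}\le(1-t^k)^{-(d-1)}.$$

We now apply $D(\rho\|\sigma)\le\ln\mathrm{Tr}\,\rho^2\sigma^{-1}$ and let $\epsilon\to0$, using lower semicontinuity of the relative entropy. The result is

$$\mathcal D_0\le\ln Z_{d-1},\qquad Z_p=D_M\iint t^M(1-t^k)^{-p}\,du\,du',$$

where $du$ is the uniform probability measure on the sphere.

The variable $t$ has density $(n-1)(1-t)^{n-2}$. Hence $Z_0=1$, and $Z_p$ is finite for $p\le d-1$. Moreover $Z_{p-1}/Z_p=1-\langle t^k\rangle_p$, where the average is taken with density proportional to $t^M(1-t)^{n-2}(1-t^k)^{-p}$.

The ratio of this density to the $\mathrm{Beta}(M+1,n-d)$ density is proportional to

$$(1-t)^{d-1-p}(1+t+\dots+t^{k-1})^{-p},$$

which is nonincreasing in $t$. Since $t^k$ is increasing, its average is at most the Beta moment:

$$\langle t^k\rangle_p\le\prod_{i=1}^k\frac{M+i}{M+i+n-d}\le q_n .$$

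Multiplying the ratios for $p=1,\dots,d-1$, we find

$$\mathcal D_0\le(d-1)\ln\frac1{1-q_n}.\tag{14}$$

*The first row.* The value $|f(u)|^2\simeq j$ is large, and a second-moment estimate is too crude here. We instead integrate the entropy production along the Ornstein–Uhlenbeck flow, as in the semigroup proof of logarithmic Sobolev inequalities [17].

Identify $\mathcal H_l$ with the homogeneous polynomials of degree $l$ in $L^2(du)$, through the antiunitary map $\phi\mapsto\sqrt{D_l}\,\langle\phi|z^{\otimes l}\rangle$. The operator $D_m\int F(u)|u\rangle\langle u|^{\otimes m}du$ then becomes the operator $T(F)$ defined by

$$\langle\phi,T(F)\phi'\rangle=\int F\,\bar\phi\,\phi'\,du .$$

Let $A_a:\mathcal H_{l-k}\to\mathcal H_l$ be multiplication by $e_a$. For $k\le l\le M$,

$$\sum_aA_a^\dagger A_a=\mathbb 1,\qquad\sum_aA_aA_a^\dagger=\frac{D_{l-k}}{D_l}\,\mathbb 1\le q_n\mathbb 1.\tag{15}$$

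The first identity is $\sum_a|e_a|^2=1$. The second sum commutes with $U(n)$, so it is a scalar, and its trace is $D_{l-k}$. Finally, $D_{l-k}/D_l\le[l/(l+n-1)]^k\le q_n$.

For $0\le i\le j$, let $V_i:\mathcal H_m\to\mathcal H_{m+ik}$ be multiplication by $f^i/\sqrt{i!}$, and set

$$R_i=V_i^\dagger V_i=T(|f|^{2i})/i!\,.$$

Write $\tau(\cdot)=\mathbb E_\gamma\mathrm{Tr}(\cdot)/D_m$, so that $\tau(R_i)=1$. For $0\le s\le1$, define

$$p_i=\binom ji s^i(1-s)^{j-i},\qquad R=\sum_{i=0}^jp_iR_i,\qquad\Phi(s)=\tau(R\ln R).$$

The function $\Phi$ is continuous, with $\Phi(0)=0$ and $\Phi(1)=\mathcal D_1$. For $0<s<1$, the matrix $R$ is polynomial in the $f_a,\bar f_a$ and satisfies $R\ge(1-s)^j\mathbb 1$. This justifies the differentiations and the integration by parts below.

Let $\partial_a=\partial/\partial f_a$ and $\bar\partial_a=\partial/\partial\bar f_a$. Direct calculation gives

$$s\,\frac{dp_i}{ds}=ip_i-(i+1)p_{i+1},\qquad\sum_a(f_a-\bar\partial_a)\partial_aR_i=i(R_i-R_{i-1}).$$

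Hence $s\,dR/ds=\sum_a(f_a-\bar\partial_a)X_a$, where $X_a=\partial_aR$. Since $\tau(R)=1$ and $\bar\partial_aR=X_a^\dagger$, Gaussian integration by parts yields

$$s\,\Phi'(s)=\sum_a\tau\big(X_a\,\bar\partial_a\ln R\big)=\frac1{D_m}\,\mathbb E_\gamma\sum_{a,\mu,\mu'}|(X_a)_{\mu\mu'}|^2\,\Lambda\big(\lambda_\mu^{-1},\lambda_{\mu'}^{-1}\big).$$

Here the $\lambda_\mu$ are the eigenvalues of $R$, the matrix elements are taken in its eigenbasis, and

$$\Lambda(y,z)=\frac{yz\ln(y/z)}{y-z}=\int_0^1\frac{dt}{t/y+(1-t)/z}.$$

As an integral of harmonic means, $\Lambda$ is increasing in each variable, jointly concave, and homogeneous of degree one. Jensen's inequality therefore gives

$$s\,\Phi'(s)\le\Lambda\Big(\sum_a\tau(X_a^\dagger R^{-1}X_a),\ \sum_a\tau(X_aR^{-1}X_a^\dagger)\Big).\tag{16}$$

To bound the two arguments, let $V:\mathcal H_m\to\bigoplus_i\mathcal H_{m+ik}$ have components $\sqrt{p_i}\,V_i$. Then $R=V^\dagger V$, and so $VR^{-1}V^\dagger\le\mathbb 1$. The derivative of $R$ can be factored in two ways:

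$$X_a=\sum_{i=1}^jp_i\sqrt i\;V_i^\dagger A_aV_{i-1}=V^\dagger Y_a=W_a^\dagger V.$$

The operator $Y_a$ has component $\sqrt{ip_i}\,A_aV_{i-1}$ in position $i$. The operator $W_a$ has component $p_i\sqrt{i/p_{i-1}}\,A_a^\dagger V_i$ in position $i-1$. Their remaining components are zero.

Using Eq. (15) and $ip_i/p_{i-1}=(j-i+1)s/(1-s)$, we obtain

$$\sum_a\tau(X_a^\dagger R^{-1}X_a)\le\sum_a\tau(Y_a^\dagger Y_a)=\sum_iip_i=sj,$$

$$\sum_a\tau(X_aR^{-1}X_a^\dagger)\le\sum_a\tau(W_a^\dagger W_a)\le q_n\sum_{i=1}^jp_i\frac{(j-i+1)s}{1-s}\le s\,q_n\Big(j+\frac1{1-s}\Big).$$

A nonnegative concave function on $[0,\infty)$ is subadditive. Applying this to the second argument of $\Lambda$ in Eq. (16),

$$\Phi'(s)\le\Lambda(j,q_nj)+\Lambda\Big(j,\frac{q_n}{1-s}\Big).$$

The first term equals $jq_n\ln(1/q_n)/(1-q_n)$. With $z=j(1-s)/q_n$, the integral of the second term over $0<s<1$ is

$$q_n\int_0^{j/q_n}\frac{\ln z}{z-1}\,dz\le q_n\Big[\frac12\ln^2\frac j{q_n}+\frac{\pi^2}3\Big].$$

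Here we used $\int_0^1\frac{\ln z}{z-1}dz=\int_1^\infty\frac{\ln z}{z(z-1)}dz=\pi^2/6$. This bounds $\mathcal D_1$, and adding Eq. (14) proves Eq. (12).

*Long blocks.* Take $d=\lfloor\xi n\rfloor$ and let $n\to\infty$. Each of $b$ and $m$ is a sum of $n$ independent geometric variables, so $b/n\to\eta N$ and $m/n\to(1-\eta)N$ in $L^2$. It follows that, in probability,

$$q_n\to q,\qquad\frac jn\to\xi(1+\nu),\qquad\frac1n\ln\binom{d+r-1}{r}\to\xi g(\nu).$$

After division by $n$, the right-hand sides of Eqs. (8) and (12) are bounded by a constant times $1+(b+m)/n$. They are therefore uniformly integrable, and

$$\lim_n\frac{\mathbb E\,\chi(v;B')}n=\xi g(\nu),\qquad\limsup_n\frac{\mathbb E\,\mathcal D}n\le\xi c(q,\nu).\tag{17}$$

Together with Eq. (11), this proves Eq. (9).

### B. High loss

Fix $N$ and put $\ell=\ln(1/\eta)$. For small $\eta$, choose

$$k=\lfloor\ell/\theta\rfloor,\qquad\xi=\frac N{k\ell},\qquad\text{so that}\quad\nu=\eta\ell .$$

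Since $\xi k=N/\ell$, we have $\ln(1/q)=k[\theta-O(1/\ell)]=\ell-O(1)$. Thus $q=O(\eta)$ and $c(q,\nu)=O(\nu)$. We also have $g(\nu)\ge\nu(\ell-\ln\ell)$ and $\xi\nu=\eta N/k\ge\eta N\theta/\ell$. Hence

$$\xi g(\nu)\ge\eta N\theta\Big(1-\frac{\ln\ell}\ell\Big),\qquad\xi c(q,\nu)=O(\eta/\ell).\tag{18}$$

Comparison with Eq. (1) gives

$$\boxed{\;\frac{\Delta I_{\rm QH}}{C(\eta,N)}\ge1-\frac{\ln\ln(1/\eta)+O(1)}{\ln(1/\eta)}\;\xrightarrow[\eta\to0]{}\;1\;}\tag{19}$$

where the $O(1)$ term may depend on $N$. By Eq. (6), the leading-order KGR is more than twice that of the homodyne, heterodyne and PNR receivers. By Eq. (1), no protocol of the same energy has a larger leading term, whatever light it uses.

The unconstrained case has a simpler form. Given $\omega,\nu>0$, take

$$\xi=\frac{\eta}{\eta+\omega(\nu+\eta)},\qquad k=\Big\lfloor\frac{\eta N}{\xi\nu}\Big\rfloor,$$

and let $N\to\infty$. Then $q\to e^{-\omega}$, and Eq. (9) becomes

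$$\Delta I_{\rm QH}\ge\eta\,\frac{g(\nu)-c(e^{-\omega},\nu)}{\eta+\omega(\nu+\eta)}.\tag{20}$$

With $\omega=\ell$ and $\nu=\eta\ell$, the numerator is at least $\nu[\ell-\ln\ell-O(1)]$ and the denominator is $\nu[\ell+O(1)]$. So Eq. (19) also holds for $N=\infty$, with $C(\eta,\infty)=-\ln(1-\eta)$.

The table gives some values of Eq. (20), rounded down. Distances refer to a fibre with a loss of 0.2 dB/km.

| $\eta$ | distance | $\omega$ | $\nu$ | lower bound on $\Delta I_{\rm QH}/\eta$ |
|---|---|---|---|---|
| $10^{-2}$ | 100 km | 4.5 | 0.09 | 0.53 |
| $10^{-3}$ | 150 km | 6 | 0.02 | 0.63 |
| $10^{-4}$ | 200 km | 8 | 0.003 | 0.69 |
| $10^{-6}$ | 300 km | 13 | $4\times10^{-5}$ | 0.77 |

Each bound also holds at every smaller $\eta$, since the denominator of Eq. (20) increases with $\eta$. By Eq. (4), the heterodyne ratio is below $0.504$ for $\eta\le10^{-2}$. QH-QKD on its own therefore beats heterodyne detection throughout this range.

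The gain is also present at the modulation used in Ref. [8], namely $N=4$. For $\eta=10^{-3}$, the choice $k=28$ and $\xi=1/140$ in Eq. (9) gives more than $0.56\,\eta$. Equations (2) and (3) both give less than $0.45\,\eta$.

### C. Arbitrary loss

Now fix any $\eta\in(0,1)$ and a small $\delta\in(0,\eta)$. Bob splits each pulse into two parts. He applies QH-QKD to $|\sqrt\delta\,\alpha\rangle$ and heterodynes $|\sqrt{\eta-\delta}\,\alpha\rangle$. Call the heterodyne outcomes of a block $\mathbf Y$.

The pair $(E,\mathbf Y)$ can be produced from a single beam $|\sqrt{1-\delta}\,\boldsymbol\alpha\rangle$. The bounds of Sec. III A therefore apply to this pair, with $\eta$ replaced by $\delta$. Alice and Bob extract two keys.

The first is distilled from $v$ against an adversary who holds $(E,\mathbf Y,G,b)$. Its rate is at least $\xi[g(\nu)-c(q,\nu)]$, now with $\nu=\delta N/(\xi k)$.

The second is distilled from $\mathbf Y$, by reverse reconciliation, against an adversary who holds $(E,v,G,b)$. By the chain rule and Eq. (11), her extra information is

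$$I(\mathbf Y;vGb\,|\,E)\le H(b)+I(vG;E\mathbf Y\,|\,b)\le g(n\delta N)+\mathbb E\,\mathcal D .$$

The term $g(n\delta N)$ is $O(\ln n)$ and does not affect the rate.

Each key is secret even given the raw variable of the other, and hence given the other key and its reconciliation messages. The two keys can thus be concatenated, and

$$\Delta I\ge\Delta I_{\rm het}\big((\eta-\delta)N,(1-\eta)N\big)+\xi\,\big[g(\nu)-2c(q,\nu)\big].\tag{21}$$

By Eq. (18), the second term can be made at least $\delta N\theta-o(\delta)$. For the first term, put $z=N_E/(1+N_B)$. The inequality $\ln(1+1/z)>1/(1+z)$ gives, at $\delta=0$,

$$\frac{\partial\,\Delta I_{\rm het}}{\partial N_B}=\frac{1-z\ln(1+1/z)}{1+N_B}<\frac1{(1+z)(1+N_B)}=\frac1{1+N}<\theta .$$

The diverted light thus yields more key than the heterodyne detector loses. *For every $\eta\in(0,1)$ and $N>0$, the rate (21) strictly exceeds the heterodyne rate (3) once $\delta$ is small enough.*

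The same holds for $N=\infty$. The heterodyne term is then $(1+1/\kappa)\ln(1+\kappa)-1$, with $\kappa=(\eta-\delta)/(1-\eta)$. At $\delta=0$ it decreases with slope $(1+\kappa)[\kappa-\ln(1+\kappa)]/\kappa^2<1$, while the second term of Eq. (21) is $\delta-o(\delta)$.

## IV. Concluding remarks

We have shown that the factor of two between coherent-state QKD and the secret-key capacity at high loss can be removed entirely at the receiver. Alice sends the same Gaussian-modulated pulses as in Ref. [8], and all her processing is classical. Bob's announcement of $G$ selects a random function of her amplitudes on which his compressed light is informative and Eve's light is not. This is why direct reconciliation works far beyond 3 dB of loss.

The result concerns asymptotic rates on the pure-loss channel. Excess noise, channel estimation and finite key lengths are not treated. The receiver is a joint non-Gaussian operation followed by collective decoding, and we give no efficient implementation of it.

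The convergence in Eq. (19) is logarithmic, and the gain that Sec. III C guarantees at low loss is small. For $\eta>1/2$, joint detection with direct reconciliation achieves $g(\eta N)-g((1-\eta)N)$ [18]. This can exceed the heterodyne rate, and we do not claim to improve on it there. Whether coherent states can attain the capacity exactly at a fixed transmissivity remains open.
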